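\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nnthm}{Theorem}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Col}{{\mathcal C}}
\DeclareMathOperator{\cov}{Cov}
\begin{document}

\begin{center}
{\sc \large Identifying a hidden random walk \\ from the colors it observes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sites of $\Z^d$ are colored black or white independently, and a random
walker reports the color of each site that she visits. Her steps have mean zero
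and exponential tails. We show that {\em one infinite sequence of reports
determines both the dimension and the step distribution}, up to an automorphism
of the lattice. This holds for transient as well as recurrent walks, for noisy
reports, and for weakly dependent colorings with unknown law. In contrast,
Belmans, Galkin and Mukhopadhyay have shown that return probabilities do not
determine the walk.
\end{abstract}

\section{Introduction}

Color each site of $\Z^d$ black or white, using independent tosses of a coin
which can land on either side. Let $S=\{S_n\}_{n=0}^\infty$ be an independent
random walk with step distribution $\mu$. The {\em color record} is the sequence
$Y=\{Y_n\}_{n=0}^\infty$, where $Y_n$ is the color of the site $S_n$. An
observer receives $Y$ and is told nothing about $d$ or $\mu$. Can she find them?

Two conventions are forced on us. The walk never leaves the subgroup generated
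by its steps, so we always take this subgroup to be all of $\Z^d$. Also,
applying a matrix in $GL_d(\Z)$ to the walk does not change the law of $Y$. We
therefore call $\mu$ on $\Z^d$ and $\mu'$ on $\Z^{d'}$ {\em equivalent} if
$d=d'$ and $\mu'$ is the image of $\mu$ under such a matrix.

The covariance of $Y_0$ and $Y_n$ is a constant multiple of $\P[S_n=0]$, so the
pair correlations of the record carry the same information about the walk as its
return probabilities. Zhou \cite{Zho} and Larsen \cite{Lar} showed that return
probabilities identify the walk in several one-dimensional settings. In high
dimension they do not:

\begin{nnthm}[Belmans, Galkin and Mukhopadhyay \cite{BGM}]
There are inequivalent lattice random walks, with mean zero and bounded steps,
whose return probabilities agree at every time.
\end{nnthm}

For such a pair, no pair correlation of the record tells the walks apart. Our
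main result is that the full record always does.

\begin{thm} \label{thm:colors}
Let the sites of $\Z^d$ be colored as above, and let $\mu$ have mean zero and a
finite exponential moment. Then {\em a single color record} almost surely
determines $d$, and determines $\mu$ up to equivalence. In particular, the
records of two inequivalent walks of this kind have mutually singular laws.
\end{thm}

Color records have mostly been studied in the opposite direction, with the law
of the walk known and the coloring to be found; see \cite{BK,LMM,Mat} and the
survey \cite{dHS}. That requires recurrence, which plays no role here. Gantert
and Nagel \cite{GN} recover the law of a one-dimensional random environment from
the transition probabilities seen by the walker, and the reconstruction of a
graph from a color record is the subject of \cite{Gr}.

Steif and Tykesson \cite{ST} asked when two random partitions yield the same
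process after their blocks are colored independently, and found that this
happens often. One of their basic examples of such a process is the color
record, where the blocks are the sets $\{n: S_n=x\}$.
Theorem~\ref{thm:colors} answers their question for the partitions generated by
centered lattice walks with exponential tails: among these, two colors lose no
information.

Section~\ref{sec:defns} states Theorem~\ref{thm:main}, which allows noise and
dependence, and Theorem~\ref{thm:drift}, a partial result for walks with drift.
The proofs start from time averages of products of observations, statistics
which were used in \cite{LP,ML,FTY} to recover a coloring when the walk is
known. Each such statistic is a sum of many terms, indexed by graphs.
Section~\ref{sec:ingredients} shows that the large-time behavior of the term
belonging to a $3$-connected graph can be read off from the sum. In
Section~\ref{sec:proof} we choose graphs whose terms measure distances along the
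walk. Section~\ref{sec:problems} lists some open questions.

\section{Setting and Statement of Results} \label{sec:defns}

Let $d\ge1$, and let $\mu$ be a probability measure whose support generates the
group $\Z^d$. Except in Theorem~\ref{thm:drift} and Proposition~\ref{prop:sl},
we assume that for some $\delta>0$,
\begin{equation} \label{eq:steps}
\sum_x x\,\mu(x)=0 \qquad\text{and}\qquad \sum_x e^{\delta|x|}\mu(x)<\infty .
\end{equation}
The covariance matrix $Q$ of $\mu$ is then positive definite, and we write
$\|x\|^2=x\cdot Q^{-1}x$. The walk $S$ has step distribution $\mu$ and starts at
$0$. Fix a finite set $\Col$ of colors.

\begin{defn}
A {\em scenery} is a random field $\eta=\{\eta(x)\}_{x\in\Z^d}$, with
translation invariant law, whose values are probability measures on $\Col$.
\end{defn}

For $f:\Col\to\R$ put $g(x)=\int f\,d\eta(x)$, and let $\kappa(x_1,\dots,x_m)$
be the joint cumulant of $g(x_1),\dots,g(x_m)$. We impose two conditions. First,
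for every $f$, $m$ and $K$,
\begin{equation} \label{eq:cluster}
|\kappa(x_1,\dots,x_m)|\le C_{f,m,K}\bigl(1+\max_{i,j}|x_i-x_j|\bigr)^{-K}.
\end{equation}
Second, for at least one $f$,
\begin{equation} \label{eq:nondeg}
\sigma^2=\sigma^2(f):=\sum_{x\in\Z^d}\cov\bigl(g(0),g(x)\bigr)>0 .
\end{equation}
A joint cumulant vanishes when its arguments split into two independent
families, so \eqref{eq:cluster} holds for every scenery with a finite range of
dependence. For an i.i.d.\ scenery, \eqref{eq:nondeg} says only that $\eta(0)$
is not deterministic.

\begin{defn}
Let $S$ and $\eta$ be independent. The {\em record} of the pair $(\mu,\eta)$ is
the process $Y$ whose terms, given $S$ and $\eta$, are independent, with $Y_n$
distributed according to $\eta(S_n)$.
\end{defn}

The model of the introduction is the case where the $\eta(x)$ are i.i.d.\ point
masses. Whenever two pairs $(\mu,\eta)$ and $(\mu',\eta')$ are compared, a prime
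marks the objects belonging to the second. The two lattices may have different
dimensions.

\begin{thm} \label{thm:main}
Let $(\mu,\eta)$ and $(\mu',\eta')$ satisfy \eqref{eq:steps}, \eqref{eq:cluster}
and \eqref{eq:nondeg}. If the laws of their records are not mutually singular,
then $\mu$ and $\mu'$ are equivalent.
\end{thm}

A walk which never revisits a site has an i.i.d.\ record in an i.i.d.\ scenery,
so the assumption of mean zero cannot simply be dropped. Suppose instead that
the support of $\mu$ is finite and generates $\Z^d$ as a semigroup. Then
$\sum_x e^{\lambda\cdot x}\mu(x)$ attains its minimum $\rho\in(0,1]$ at a unique
$\lambda\in\R^d$, and the {\em centered tilt}
\[
\tilde\mu(x)=\rho^{-1}e^{\lambda\cdot x}\mu(x)
\]
satisfies \eqref{eq:steps}.

\begin{thm} \label{thm:drift}
Let $\mu$ and $\mu'$ have finite supports which generate their lattices as
semigroups, and let $\eta$ and $\eta'$ be i.i.d.\ sceneries satisfying
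\eqref{eq:nondeg}. If the laws of the two records are not mutually singular,
then $\rho=\rho'$, and $\tilde\mu$ and $\tilde\mu'$ are equivalent.
\end{thm}

\section{Some ingredients} \label{sec:ingredients}

Proposition~\ref{prop:sl} says that the correlations of a record can be computed
from one realization; its proof is left to the end of the section. The main step
is Proposition~\ref{prop:isolate}, which extracts a single term from a
correlation.

\begin{defn}
For $f:\Col\to\R$, $k\ge0$ and positive integers $n_1,\dots,n_k$, put $s_0=0$
and $s_i=n_1+\dots+n_i$, and define
\[
\chi_f(n_1,\dots,n_k)=\E\prod_{i=0}^k f(Y_{s_i})=\E\prod_{i=0}^k g(S_{s_i}).
\]
\end{defn}

\begin{prop} \label{prop:sl}
If $\eta$ satisfies \eqref{eq:cluster}, then almost surely
\[
\lim_{N\to\infty}\frac1N\sum_{j=1}^{N}\prod_{i=0}^k f(Y_{j+s_i})
=\chi_f(n_1,\dots,n_k).
\]
\end{prop}

Now fix $f$ with $\E f(Y_0)=0$. It is convenient to use continuous time. Let
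$\{Z_t\}_{t\ge0}$ be the walk $S$ run at the times of an independent Poisson
process of rate one, and let $p_t(x)=\P[Z_t=x]$. Thus
\[
\E e^{i\theta\cdot Z_t}=e^{t\psi(\theta)},\qquad
\psi(\theta)=\sum_x\mu(x)(e^{i\theta\cdot x}-1).
\]
The function $\psi$ is smooth on $\T^d=(\R/2\pi\Z)^d$, and
$\psi(\theta)=-\frac12\theta\cdot Q\theta+O(|\theta|^3)$. Its real part vanishes
only at $0$, because the support of $\mu$ generates $\Z^d$. Hence there are
$c,C>0$ with
\begin{equation} \label{eq:psi}
\operatorname{Re}\psi(\theta)\le-c|\theta|^2
\quad\text{and}\quad |\psi(\theta)|\le C|\theta|^2
\qquad\text{for }\theta\in[-\pi,\pi]^d .
\end{equation}

For $k\ge1$ and $t\in[0,\infty)^k$, put $T_0=0$, $T_i=t_1+\dots+t_i$, and
$F(t)=\E\prod_{i=0}^k g(Z_{T_i})$. Conditioning on the walk and expressing
moments through cumulants gives
\begin{equation} \label{eq:sum}
F(t)=\sum_\alpha F_\alpha(t),\qquad
F_\alpha(t)=\E\prod_{B\in\alpha}\kappa(Z_{T_i}:i\in B).
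\end{equation}
Here $\alpha$ runs over the partitions of $\{0,\dots,k\}$. Since $g$ is
centered, partitions with a block of size one contribute nothing, and we exclude
them from now on.

\begin{defn}
The graph $\Gamma_\alpha$ has the blocks of $\alpha$ as its vertices. Its edges
are labeled $1,\dots,k$, and edge $e$ leads from the block containing $e-1$ to
the block containing $e$. It is connected and may have loops and parallel edges.
Put $r_\alpha=k+1-|\alpha|\ge1$ and
\[
U_\alpha(t)=\sum_{T}\ \prod_{e\notin T}t_e ,
\]
where $T$ runs over the spanning trees of $\Gamma_\alpha$.
\end{defn}

The polynomial $U_\alpha$ is homogeneous of degree $r_\alpha$. It is the first
Symanzik polynomial of the graph, and the way it arises below is familiar from
Feynman integrals; see \cite{BW}.

By translation invariance and \eqref{eq:cluster}, each cumulant can be written
as
\[
\kappa(x_1,\dots,x_m)=\int_{\beta_1+\dots+\beta_m=0}
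\hat\kappa(\beta)\,e^{i\sum_j\beta_j\cdot x_j}\,d\beta
\]
with $\hat\kappa$ smooth, where $\beta_j\in\T^d$ and $d\beta$ denotes Haar
probability measure. Let $\T_\alpha$ be the torus of all
$(\beta_0,\dots,\beta_k)$ which sum to zero on each block of $\alpha$, and put
$\theta_e=\beta_e+\dots+\beta_k$. For a smooth function $a$ on $\T_\alpha$,
define
\begin{equation} \label{eq:fourier}
I_\alpha(a;t)=\int_{\T_\alpha}a(\beta)
\exp\Bigl(\sum_{e=1}^k t_e\psi(\theta_e)\Bigr)d\beta .
\end{equation}
Independence of the increments of $Z$ shows that $F_\alpha(t)=I_\alpha(a;t)$,
where $a$ is the product over the blocks of the functions $\hat\kappa$.

\begin{lem} \label{lem:expand}
Fix $\alpha$ and a smooth function $a$, and write $r=r_\alpha$ and $U=U_\alpha$.
There are functions $c_0,c_1,\dots$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $J$, as $N\to\infty$,
\[
I_\alpha(a;Nt)=\sum_{j<J}c_j(t)N^{-(dr+j)/2}
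+O\bigl(\|a\|_{C^J}N^{-(dr+J)/2}\bigr),
\]
uniformly on compact subsets of $\{t\in[0,\infty)^k:U(t)>0\}$.
\item[\rm(ii)] The function $U^{d/2}c_j$ is a polynomial in $t$ and $1/U$, and
$c_j$ is homogeneous of degree $-(dr+j)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Omitting one $\beta_i$ from each block gives coordinates
$\omega=(\omega_1,\dots,\omega_r)\in(\T^d)^r$ on $\T_\alpha$. Then
$\theta_e=\sum_l b_{el}\,\omega_l$ for a $k\times r$ integer matrix $b$. With
$\theta_0=\theta_{k+1}=0$ we have $\beta_i=\theta_i-\theta_{i+1}$, so the
equations defining $\T_\alpha$ say that $\theta$ is a flow on $\Gamma_\alpha$
which is conserved at every vertex. The same change of variables works over
$\Z$. Hence the columns of $b$ are a basis of the lattice of integer flows.

An integer flow can be prescribed freely off a spanning tree, and is then
determined. A set of $k-r=|\alpha|-1$ edges which is not a spanning tree
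contains a cycle, and so carries a nonzero flow. Thus an $r\times r$ minor of
$b$ is $\pm1$ if the omitted rows form a spanning tree, and is $0$ otherwise. By
the Cauchy--Binet formula, the matrix
$D(t)=b^{\mathsf T}\operatorname{diag}(t)\,b$ has determinant $U(t)$.

If $U(t)>0$, then there is a spanning tree $T$ with $t_e>0$ for all $e\notin T$,
and $\omega\mapsto(\theta_e)_{e\notin T}$ is an automorphism of the torus. By
\eqref{eq:psi},
\begin{equation} \label{eq:decay}
\operatorname{Re}\sum_e t_e\psi(\theta_e)\le-c|\omega|^2
\qquad\text{for }\omega\in[-\pi,\pi]^{dr},
\end{equation}
where $c>0$ can be chosen locally uniformly in $t$.

Put $\epsilon=N^{-1/2}$ and substitute $\omega=\epsilon y$. This gives
\[
I_\alpha(a;Nt)=\Bigl(\frac{\epsilon}{2\pi}\Bigr)^{dr}
\int_{[-\pi/\epsilon,\pi/\epsilon]^{dr}}a(\epsilon y)\,e^{\Psi(\epsilon,y)}\,dy,
\]
where
\[
\Psi(\epsilon,y)=\epsilon^{-2}\sum_e t_e\psi\bigl(\epsilon\,\theta_e(y)\bigr).
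\]
As $\psi$ and its gradient vanish at $0$ and all derivatives of $\psi$ are
bounded, $\Psi$ extends smoothly to $\epsilon=0$, and each of its derivatives in
$\epsilon$ is bounded by a polynomial in $|y|$. By \eqref{eq:decay},
$\operatorname{Re}\Psi(\epsilon',y)\le-c|y|^2$ on the domain of integration
whenever $0\le\epsilon'\le\epsilon$. We may therefore expand the integrand in
$\epsilon$ by Taylor's formula, with a remainder whose integral is
$O(\|a\|_{C^J}\epsilon^J)$.

Each Taylor coefficient is a polynomial in $(t,y)$ multiplied by
\[
e^{\Psi(0,y)}=\exp\bigl(-\tfrac12\,y\cdot(D(t)\otimes Q)\,y\bigr).
\]
Extending its integral to $\R^{dr}$ causes an exponentially small error. The
resulting Gaussian integral is $U^{-d/2}$ times a polynomial in $t$ and the
entries of $D(t)^{-1}$. This proves (i) and the first part of (ii). Homogeneity
follows from uniqueness of the expansion, since $I_\alpha(a;Nt)$ depends only on
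the product $Nt$.
\end{proof}

When $k=1$, the graph is a single loop and $U(t)=t$. The leading term then gives
\begin{equation} \label{eq:twopoint}
\lim_{t\to\infty}(2\pi t)^{d/2}(\det Q)^{1/2}F(t)=\sigma^2 .
\end{equation}
The same case yields the form of the local limit theorem that we will use.

\begin{lem} \label{lem:local}
Let $h_t(x)=(2\pi t)^{d/2}(\det Q)^{1/2}p_t(x)$. There is a polynomial
$q(x)=-\frac12\|x\|^2+u\cdot x+u_0$ such that, uniformly in $x\in\Z^d$ and
$t\ge1$,
\[
h_t(x)=1+t^{-1}q(x)+O\bigl(t^{-3/2}(1+|x|)^3\bigr).
\]
\end{lem}

\begin{proof}
Follow the preceding proof with $k=1$, $J=3$ and
$a(\theta)=e^{-i\theta\cdot x}$. Let $\psi_3$ and $\psi_4$ be the cubic and
quartic Taylor terms of $\psi$, and let $G$ be a centered Gaussian vector with
covariance $Q^{-1}$. The coefficient of $t^{-1/2}$ in $h_t(x)$ is
$\E[\psi_3(G)-iG\cdot x]=0$. The coefficient of $t^{-1}$ is
$\E\bigl[\frac12(\psi_3(G)-iG\cdot x)^2+\psi_4(G)\bigr]$, which has the stated
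form.
\end{proof}

We next show that for suitable $\alpha$, the polynomial $U_\alpha$ can be told
apart from all the others in \eqref{eq:sum}. Call a graph {\em $3$-connected} if
it has no loops, has at least four vertices, and stays connected when at most
two vertices are removed. Directions of edges are ignored here, and parallel
edges are allowed. We use the following theorem of Whitney \cite{Whi}; see also
\cite[Section~5.3]{Oxl}.

\begin{nnthm}[Whitney]
Suppose that two connected graphs have the same edge set and the same spanning
trees, and that one of them is $3$-connected. Then there is an isomorphism
between them which maps each edge to itself.
\end{nnthm}

\begin{lem} \label{lem:graph}
Let $\Gamma_\alpha$ be $3$-connected, and suppose that $0$, $1$ and $2$ lie in
different blocks of $\alpha$. Then $U_\alpha$ is irreducible over $\C$, and it
does not divide $U_\gamma$ for any other partition $\gamma$ of $\{0,\dots,k\}$.
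\end{lem}

\begin{proof}
No edge of $\Gamma_\alpha$ is a bridge, so $U_\alpha$ has degree exactly one in
each of the $k$ variables.

Irreducibility is a standard fact, with the following proof. Suppose that
$U_\alpha$ is a product of two nonconstant polynomials. These are homogeneous,
and they involve complementary sets of edges $E_1$ and $E_2$. So all spanning
trees contain the same number of edges of $E_1$. In a $2$-connected loopless
graph any two edges lie on a common cycle; take such a cycle through $e_1\in E_1$
and $e_2\in E_2$. Delete $e_2$ from it and extend the remaining path to a
spanning tree. Replacing $e_1$ by $e_2$ gives another spanning tree, a
contradiction.

Now suppose that $U_\alpha$ divides $U_\gamma$. Since $U_\gamma$ has degree at
most one in each variable, the quotient is constant, and the two graphs have the
same spanning trees. By Whitney's theorem we may identify their vertex sets so
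that each edge has the same endpoints in both. Let $x_i$ and $y_i$ be the blocks
containing $i$ in $\alpha$ and $\gamma$ respectively. Then
$\{x_{e-1},x_e\}=\{y_{e-1},y_e\}$ for every $e$. The only common endpoint of
edges $1$ and $2$ is $x_1$, so $y_1=x_1$. It follows that $y_0=x_0$, and by
induction that $y_i=x_i$ for all $i$. Hence $\gamma=\alpha$.
\end{proof}

\begin{defn} \label{def:match}
Two pairs satisfying \eqref{eq:steps} and \eqref{eq:cluster} are {\em matched}
if there is a function $f$ with $\E f(Y_0)=\E f(Y_0')=0$, $\sigma^2(f)>0$ and
$\sigma'^2(f)>0$, such that $\chi_f=\chi'_f$ for all $k$ and all
$n_1,\dots,n_k$.
\end{defn}

\begin{prop} \label{prop:isolate}
If two pairs are matched, then $d=d'$. Moreover, if $\alpha$ is as in
Lemma~\ref{lem:graph}, then for every $K$,
\begin{equation} \label{eq:isolate}
F_\alpha(Nt)-F'_\alpha(Nt)=O(N^{-K})\qquad\text{as }N\to\infty,
\end{equation}
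uniformly on compact subsets of $\{t\in[0,\infty)^k:U_\alpha(t)>0\}$.
\end{prop}

\begin{proof}
We first compare the full sums. Average $\chi_f(n_1,\dots,n_k)$ over independent
$n_e$, with $n_e-1$ Poisson of mean $t_e$. The extra step in each gap inserts
the factor $\prod_e(1+\psi(\theta_e))$ into \eqref{eq:fourier}. So the average
equals $\prod_e(1+\partial_e)F(t)$, where $\partial_e=\partial/\partial t_e$.
Thus $\Delta=F-F'$ is annihilated by $\prod_e(1+\partial_e)$, and therefore also
by its multiple $\prod_e\bigl(1-(-\partial_e)^K\bigr)$. This expresses $\Delta$
as a signed sum of derivatives of $\Delta$, each of order $K$ in at least one
variable. By \eqref{eq:psi}, $|\psi^Ke^{s\psi}|\le C_Ks^{-K}$ for $s>0$. Hence
\begin{equation} \label{eq:total}
F(Nt)-F'(Nt)=O(N^{-K})\qquad\text{for all $K$ and all }t\in(0,\infty)^k .
\end{equation}
Taking $k=1$ and using \eqref{eq:twopoint}, we get $d=d'$.

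Fix a positive integer $s$. For each partition $\gamma$, let $R_\gamma(t)$ be
the coefficient of $N^{-s/2}$ in the expansion of $F_\gamma(Nt)-F'_\gamma(Nt)$.
By \eqref{eq:sum} and \eqref{eq:total},
\begin{equation} \label{eq:cancel}
\sum_\gamma R_\gamma(t)=0\qquad\text{on }(0,\infty)^k .
\end{equation}
By Lemma~\ref{lem:expand}, $R_\gamma=P_\gamma\,U_\gamma^{-\nu_\gamma}$ for a
polynomial $P_\gamma$ and some $\nu_\gamma\in\frac12\Z$, and $R_\gamma$ is
homogeneous of degree $-s/2$.

Suppose that $R_\alpha$ is not identically zero. We may assume that $U_\alpha$
does not divide $P_\alpha$. Since $R_\alpha$ has negative degree, $\nu_\alpha>0$.
By Lemma~\ref{lem:graph}, the irreducible polynomial $U_\alpha$ does not divide
$P_\alpha\prod_{\gamma\ne\alpha}U_\gamma$. The Nullstellensatz then provides
$z\in\C^k$ with
\[
U_\alpha(z)=0,\qquad P_\alpha(z)\ne0,\qquad
U_\gamma(z)\ne0\ \text{ for all }\gamma\ne\alpha .
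\]
The product of all the $U_\gamma$ has finitely many zeros on the complex line
through $(1,\dots,1)$ and $z$. Take a path in this line from $(1,\dots,1)$ to
$z$ which meets no zero before its endpoint. Each $R_\gamma$ continues
analytically along the path, and \eqref{eq:cancel} persists. As we approach $z$,
$|R_\alpha|$ tends to infinity while the other terms stay bounded. This is a
contradiction.

So the expansions of $F_\alpha$ and $F'_\alpha$ have the same coefficients on
$(0,\infty)^k$. By continuity they agree at every $t\in[0,\infty)^k$ with
$U_\alpha(t)>0$, and \eqref{eq:isolate} follows from Lemma~\ref{lem:expand}(i).
\end{proof}

It remains to prove the strong law. This is a form of the well-known ergodicity
of color records (see \cite{dHS}), and a direct argument is short.

\begin{proof}[Proof of Proposition \ref{prop:sl}]
Let $W_j=\prod_i f(Y_{j+s_i})$. The scenery is translation invariant and
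independent of the walk, so $\{W_j\}$ is a bounded stationary sequence. Its
averages converge almost surely by Birkhoff's theorem. The limit is $\E W_0$
provided that $\cov(W_0,W_j)\to0$.

Put $G_j=\E[W_j\mid S]$, and let $j>s_k$. Expanding in cumulants gives
$\E[W_0W_j\mid S]=G_0G_j+R_j$, where each term of $R_j$ has a cumulant involving
sites from both of the lists $(S_{s_i})_i$ and $(S_{j+s_i})_i$. Since
$\sup_x\P[S_n=x]\to0$, the distance between these lists tends to infinity in
probability. By \eqref{eq:cluster} and bounded convergence, $\E R_j\to0$.
Finally, $G_0$ and $G_j$ are functions of disjoint sets of steps, so
$\E[G_0G_j]=(\E W_0)^2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:colors}, Theorem \ref{thm:main} and
Theorem \ref{thm:drift}} \label{sec:proof}

We apply Proposition~\ref{prop:isolate} to a graph traced out in two passes. In
the first pass the walker visits a list of sites within bounded time. In the
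second she visits them again in another order, taking a time of order $N$ for
each trip. By Lemma~\ref{lem:local}, the probability of such a trip reveals, at
relative order $1/N$, the squared distance between its endpoints. This gives the
joint moments of distances along the walk, and these determine $\mu$.

We treat i.i.d.\ sceneries first, since the second pass then has to hit the
sites of the first exactly. The change needed for dependent sceneries comes
afterwards.

\begin{lem} \label{lem:design}
Let $L\ge4$, and let $(a_1,b_1),\dots,(a_m,b_m)$ be pairs from $\{0,\dots,L\}$
with $a_j\ne b_j$. There are an integer $n$, a division of $\{1,\dots,n\}$ into
consecutive nonempty intervals $I_0,\dots,I_L$, and an ordering $v_1,\dots,v_n$
of $\{1,\dots,n\}$, such that:
\begin{enumerate}
\item[\rm(i)] The graph whose edges join successive terms of the sequence
$1,2,\dots,n,v_1,\dots,v_n$ is $3$-connected.
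\item[\rm(ii)] There are indices $i_1,\dots,i_m\in\{2,\dots,n\}$, any two
differing by at least $2$, with $v_{i_j-1}\in I_{a_j}$ and
$v_{i_j}\in I_{b_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a word $\ell_0\ell_1\cdots\ell_n$ over $\{0,\dots,L\}$ in which any
three successive letters are distinct. Begin with $\ell_0=L$ and $\ell_1=0$. If
the word so far ends in $xy$, and $a\ne b$, we can append $c\,c'a\,b$, choosing
$c\notin\{x,y,a\}$ and then $c'\notin\{y,c,a,b\}$. Do this for each $(a_j,b_j)$,
and then once for every ordered pair of distinct letters.

Let $|I_a|$ be the number of $i\ge1$ with $\ell_i=a$; this is at least $3$.
Choose distinct $v_i\in I_{\ell_i}$ for $1\le i\le n$, in such a way that $v_n$
is not an endpoint of its interval. Put $v_0=n$, which lies in $I_{\ell_0}$.
Then (ii) holds, and the graph has no loops.

Remove at most two vertices, and call an interval intact if it has lost none.
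Each interval spans a path, and any two intervals are joined by an edge. So the
intact intervals lie in one component. A surviving vertex $v_i$ with $1\le i<n$
belongs to this component, because $v_{i-1}$, $v_i$ and $v_{i+1}$ lie in three
different intervals, one of which is intact. If $v_n$ survives, it also belongs
to this component when $I_{\ell_{n-1}}$ or $I_{\ell_n}$ is intact. Otherwise
each of these two intervals has lost exactly one vertex, so one of the two
neighbors of $v_n$ in its own interval survives, and connects it to the
component. This proves (i).
\end{proof}

\begin{prop} \label{prop:distances}
Suppose that two pairs with i.i.d.\ sceneries are matched. Then for all
nonnegative integers $a_1,b_1,\dots,a_m,b_m$, the number
\begin{equation} \label{eq:distances}
\E\prod_{j=1}^m\|Z_{b_j}-Z_{a_j}\|^2
\end{equation}
is the same for both pairs, each walk being measured in its own norm.
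\end{prop}

\begin{proof}
We may assume that $a_j\ne b_j$ for all $j$. Apply Lemma~\ref{lem:design} with
$L$ large enough, and keep the notation of its proof. Number the terms of
$1,\dots,n,v_1,\dots,v_n$ from $0$ to $k=2n-1$, and let $\alpha$ pair the
positions of equal terms. Then $\Gamma_\alpha$ is the graph in part (i) of that
lemma, and $\alpha$ satisfies the hypotheses of Lemma~\ref{lem:graph}.

Fix $s\in\{0,1\}$ and $\tau\in\{1,2\}^n$, and assign times to the edges as
follows. An edge of the path $1,2,\dots,n$ gets time $s/N$ if it joins two
different intervals, and time $0$ otherwise. The edge from $v_{i-1}$ to $v_i$
gets time $\tau_i$. The path is a spanning tree, so $U_\alpha(t)\ge1$. Thus $t$
stays in a compact set on which \eqref{eq:isolate} holds uniformly.

With the gaps $Nt$, the first observation belonging to a vertex of $I_a$ is made
at the site $Z_{sa}$. Put $D_i=Z_{s\ell_i}-Z_{s\ell_{i-1}}$. For an i.i.d.\
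scenery $\kappa(x,y)=\sigma^2\mathbf 1_{\{x=y\}}$, so the Markov property gives
\begin{equation} \label{eq:twopass}
F_\alpha(Nt)=\sigma^{2n}\,\E\prod_{i=1}^n p_{N\tau_i}(D_i).
\end{equation}
Hence
\[
H_N(\tau):=F_\alpha(Nt)\prod_{i=1}^n(N\tau_i)^{d/2}
=C\;\E\prod_{i=1}^n h_{N\tau_i}(D_i),
\]
where $C=\sigma^{2n}(2\pi)^{-nd/2}(\det Q)^{-n/2}>0$. By
Proposition~\ref{prop:isolate}, $H_N(\tau)-H'_N(\tau)=O(N^{-K})$ for every $K$.

The $D_i$ have all moments, so Lemma~\ref{lem:local} may be applied inside the
expectation. It shows that $H_N(\tau)\to C$, and therefore $C=C'$. Now take the
alternating sum of $H_N(\tau)$ over $\tau_{i_1},\dots,\tau_{i_m}\in\{1,2\}$,
with every other $\tau_i$ equal to $1$. This replaces the factor with index
$i_j$ by
\[
h_N(D_{i_j})-h_{2N}(D_{i_j})
=\frac{q(D_{i_j})}{2N}+O\bigl(N^{-3/2}(1+|D_{i_j}|)^3\bigr).
\]
Each remaining factor is $1+O\bigl(N^{-1}(1+|D_i|)^3\bigr)$. Multiply by
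$(2N)^m/C$ and let $N\to\infty$. We find that
\begin{equation} \label{eq:qmoments}
\E\prod_{j=1}^m q(Z_{sb_j}-Z_{sa_j})
\end{equation}
is the same for both pairs.

The case $s=0$, $m=1$ gives $q(0)=q'(0)$. Moreover,
\[
\|x\|^2=2q(0)-q(x)-q(-x).
\]
Substitute this into \eqref{eq:distances} and expand the product. The result is
a linear combination of numbers of the form \eqref{eq:qmoments} with $s=1$, and
its coefficients are the same for both pairs.
\end{proof}

The next step uses the law of large numbers as in Vershik's proof of Gromov's
reconstruction theorem \cite{Ver}. It also uses the first fundamental theorem
for the orthogonal group \cite{Wey}: a polynomial in $x_1,\dots,x_L\in\R^d$
which is invariant under the diagonal action of $O(d)$ is a polynomial in the
inner products $x_a\cdot x_b$.

\begin{lem} \label{lem:gram}
Let $\mu$ and $\mu'$ be measures on $\Z^d$ satisfying \eqref{eq:steps}. If all
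the numbers \eqref{eq:distances} agree, then $\mu$ and $\mu'$ are equivalent.
\end{lem}

\begin{proof}
The vectors $X_a=Q^{-1/2}(Z_a-Z_{a-1})$, $a\ge1$, are i.i.d. Their law $\zeta$
has a finite exponential moment. By polarization, each $X_a\cdot X_b$ is a fixed
linear combination of squared distances $\|Z_i-Z_j\|^2$. So every invariant
polynomial in $X_1,\dots,X_L$ has the same mean for the two walks.

Let $V$ be an independent Haar distributed element of $O(d)$. Averaging a
polynomial over $O(d)$ makes it invariant. Hence the sequences $\{VX_a\}$ and
$\{VX'_a\}$ have the same joint moments. Because of the exponential moments,
they have the same law. The empirical measures of the first sequence converge
almost surely to $V\zeta$, which lies in the compact set $O(d)\zeta$. Those of
the second converge to $V\zeta'$. Therefore $\zeta'\in O(d)\zeta$.

It follows that $Z'_1$ has the law of $AZ_1$ for an invertible real matrix $A$.
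Thus $e^{\psi'(\theta)}=e^{\psi(A^{\mathsf T}\theta)}$ for all $\theta\in\R^d$.
Both exponents are continuous and vanish at $0$, so they are equal. This says
that $\mu'$ is the image of $\mu$ under $A$. Both supports generate $\Z^d$, so
$A\Z^d=\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
By Proposition~\ref{prop:sl} with $k=0$, the record almost surely gives the
probability that a site is black. Let $f$ be the indicator of black minus this
probability. By the same proposition, the record almost surely gives all the
values of $\chi_f$, through a formula which involves neither $d$ nor $\mu$. Any
two models consistent with these values are matched. By
Proposition~\ref{prop:isolate}, Proposition~\ref{prop:distances} and
Lemma~\ref{lem:gram}, their step distributions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $\sigma^2$ and $\sigma'^2$ are nonzero nonnegative quadratic forms in $f$,
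so some $f$ makes both positive. The laws of the records are not mutually
singular, so the almost sure limits in Proposition~\ref{prop:sl} coincide. In
particular $\E f(Y_0)=\E f(Y'_0)$, and after subtracting this constant from $f$
we see that the pairs are matched. By Proposition~\ref{prop:isolate} and
Lemma~\ref{lem:gram}, it suffices to extend Proposition~\ref{prop:distances} to
these sceneries.

Independence was used only in \eqref{eq:twopass}. Let
$\phi(w)=\kappa(0,w)/\sigma^2$. This function may take negative values, but it
sums to $1$ and decays faster than any power. For each vertex $v_i$, let $w_i$
be the site of its second observation minus the site of its first, and put
$w_0=0$. In place of \eqref{eq:twopass} we obtain
\[
F_\alpha(Nt)=\sigma^{2n}\sum_{w_1,\dots,w_n\in\Z^d}\
\prod_{i=1}^n\phi(w_i)\ \,\E\prod_{i=1}^n p_{N\tau_i}(D_i+w_i-w_{i-1}).
\]
The error terms in Lemma~\ref{lem:local} are summable against
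$\prod_i|\phi(w_i)|$. So again $H_N(\tau)\to C$, and the normalized alternating
sum converges to
\[
\sum_{w_1,\dots,w_n}\ \prod_{i=1}^n\phi(w_i)\ \,
\E\prod_{j=1}^m q(D_{i_j}+w_{i_j}-w_{i_j-1}).
\]
By Lemma~\ref{lem:design}(ii), the $2m$ indices $i_j-1$ and $i_j$ are distinct
and positive. The limit is therefore \eqref{eq:qmoments} with $q$ replaced by
\[
\bar q(x)=\sum_{w,w'}\phi(w)\phi(w')\,q(x+w-w').
\]
Since $\phi$ sums to $1$, the polynomial $\bar q$ is again $-\frac12\|x\|^2$
plus terms of degree at most one. This is the only property of $q$ used in the
last paragraph of the proof of Proposition~\ref{prop:distances}.
\end{proof}

For a walk with drift, we place the observations inside a long closed excursion.
This removes the drift.

\begin{proof}[Proof of Theorem \ref{thm:drift}]
As in the last proof, there is a centered $f$ with $\sigma^2,\sigma'^2>0$ and
$\chi_f=\chi'_f$. Let $\tilde\chi_f$ denote the correlations of the pair
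$(\tilde\mu,\eta)$. We show that $\chi_f$ determines $\rho$ and $\tilde\chi_f$.
The tilted pairs are then matched, and the theorem follows from
Proposition~\ref{prop:isolate}, Proposition~\ref{prop:distances} and
Lemma~\ref{lem:gram}.

Let $M_1$ and $M_2$ be independent, with $M_1-1$ and $M_2-1$ Poisson of mean
$T$, and let $r_T$ be the law of $S_{M_1}$. Since
$\mu^{*n}(x)=\rho^ne^{-\lambda\cdot x}\tilde\mu^{*n}(x)$, we have
\[
r_T(x)=\rho\,e^{-(1-\rho)T}e^{-\lambda\cdot x}\,(\tilde\mu*\tilde p_{\rho T})(x),
\]
where $\tilde p$ is the continuous time kernel of $\tilde\mu$. Put
$A_T=(r_T*r_T)(0)$. Lemma~\ref{lem:local} shows that for each fixed $x$, as
$T\to\infty$,
\begin{gather*}
A_T\asymp e^{-2(1-\rho)T}T^{-d/2},\qquad
(r_T*r_T)(x)\sim e^{-\lambda\cdot x}A_T,\\
r_T(x)=O\bigl(e^{-(1-\rho)T}T^{-d/2}\bigr).
\end{gather*}
Now $\E\chi_f(M_1+M_2)=\sigma^2A_T$, so $\chi_f$ determines $\rho$.

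Consider $\E\chi_f(M_1,n_1,\dots,n_k,M_2)$. Translate the path so that the
$k+1$ middle observations are made at sites $x_0=0,x_1,\dots,x_k$, and condition
on these sites. There are finitely many possibilities for them. Put
$G(x)=\E\prod_i g(x_i)$. The first and last observations are made at independent
sites $y$ and $z$, where $-y$ and $z-x_k$ have law $r_T$.

The scenery is i.i.d.\ and $g$ is centered. So the mean of
$g(y)g(z)\prod_i g(x_i)$ over the scenery vanishes unless $y=z$, or both $y$ and
$z$ are among the $x_i$. The latter event has probability
$O(e^{-2(1-\rho)T}T^{-d})=o(A_T)$. Outside it, the mean equals
$\sigma^2G(x)\mathbf 1_{\{y=z\}}$, and
$\P[y=z]=(r_T*r_T)(-x_k)\sim e^{\lambda\cdot x_k}A_T$. Consequently
\[
\lim_{T\to\infty}\frac{\E\chi_f(M_1,n_1,\dots,n_k,M_2)}{\E\chi_f(M_1+M_2)}
=\E\bigl[G(x)e^{\lambda\cdot x_k}\bigr]
=\rho^{\,n_1+\dots+n_k}\,\tilde\chi_f(n_1,\dots,n_k).
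\]
Thus $\chi_f$ determines $\tilde\chi_f$.
\end{proof}

\section{Unsolved Problems} \label{sec:problems}

Our arguments leave the following questions open.
\begin{enumerate}
\item
Theorem~\ref{thm:drift} recovers $\rho$ and $\tilde\mu$, but not the tilting
vector $\lambda$. Heavy tails are also beyond our method, since
Lemma~\ref{lem:expand} needs moments of every order. We expect that neither
restriction reflects a real obstacle.
\begin{conj}
In the two-color model of Theorem~\ref{thm:colors}, the record determines $\mu$
up to equivalence among all step distributions whose support generates the
lattice as a semigroup.
\end{conj}

\item
The proof uses correlations $\chi_f(n_1,\dots,n_k)$ with $k$ unbounded. By
\cite{BGM}, $k=1$ is not enough. Is there a value of $k$, perhaps depending on
the dimension, which suffices for all centered walks with bounded steps?

\item
Does the two-color record of simple random walk on an infinite Cayley graph
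determine the graph up to isomorphism? The decomposition \eqref{eq:sum} holds on
any group, but our way of separating its terms relies on the Gaussian limit.
\end{enumerate}

\end{document}
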